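\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{assumption}[teo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\,\textup{d}}
\newcommand{\fin}{f_{\textup{in}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\title{Mass conservation for an inhomogeneous coagulation model with sedimentation up to the critical homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the coagulation equation on the line for particles that settle with speed $v^{\alpha}$, $\alpha>0$. The kernel satisfies a standard monotonicity condition and may grow like $v^{1+\alpha}$, the rate at which the mass is invariant under scaling. We prove that every initial datum with finite mass and finite particle number has a global solution, and that any solution can lose mass only through jumps of a definite minimal size. At the critical growth, all solutions therefore conserve mass for a positive time, and for all times if the mass is small. For any slower growth, which includes the differential sedimentation kernel, all solutions conserve mass for all times. We remove the smallness condition for some critical kernels that vanish on the diagonal, and we show that the growth condition cannot be relaxed by any factor that tends to infinity.
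\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}

Horvai, Nazarenko and Stein \cite{HNS} describe droplets that fall through still air and coalesce on contact by the equation
\begin{equation}\label{model}
\partial_t f+v^{\alpha}\partial_x f=Q[f]:=Q^+[f]-Q^-[f],\qquad f(\cdot,\cdot,0)=\fin .
\end{equation}
The unknown $f(x,v,t)$ is the density of particles of volume $v>0$ at the position $x\in\R$. With the variables $x$ and $t$ omitted, the gain and loss terms are
\begin{gather*}
Q^+[f](v)=\int_0^{v/2}K(v-w,w)f(v-w)f(w)\der w,\\
Q^-[f]=a[f]\,f,\qquad a[f](v)=\int_0^\infty K(v,w)f(w)\der w .
\end{gather*}
Stokes' law gives $\alpha=\frac23$. The two main examples of kernels are the differential sedimentation kernel and the sum kernel,
\begin{equation}\label{examples}
K(v,w)=|v^{\alpha}-w^{\alpha}|\,(v^{\frac13}+w^{\frac13})^2,\qquad K(v,w)=v^{\gamma}+w^{\gamma}.
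\end{equation}

In the absence of a space variable, kernels of homogeneity larger than one typically cause gelation, that is, a loss of mass to infinite volumes \cite{EMP}. For the kernels \eqref{examples} with homogeneity larger than one, mass is not conserved on any time interval \cite{CdC,CNV2}.

Cristian, Niethammer and Vel\'azquez \cite{CNV} discovered that sedimentation changes this picture. They consider $\alpha\in(0,1)$ and kernels that satisfy condition \eqref{mono} below and are bounded by a multiple of $v^\gamma+w^\gamma$ with $\gamma<1+\alpha$. Their main theorem provides a mass-conserving solution for a short time, for $C^1$ data with
\begin{equation}\label{decay}
\fin(x,v)\le \frac{C_0}{1+|x|^m+v^p},\qquad p=\alpha m,
\end{equation}
where $m$ is even and $p>\max\{2\gamma+1,2+3\alpha\}$.

The exponent $1+\alpha$ is singled out by scaling. If $K$ is homogeneous of degree $\gamma$ and $f$ is a solution, then so is $\lambda^{1+\gamma}f(\lambda^\alpha x,\lambda v,t)$, and the mass is multiplied by $\lambda^{\gamma-1-\alpha}$. The purpose of this paper is to give a theory that includes the mass-critical case $\gamma=1+\alpha$, asks of the data only finite mass and particle number, and applies to all solutions, however they are constructed.

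\subsection{Main result}

\subsubsection*{Global solutions and conservation of mass for integrable data}

\begin{assumption}\label{ass}
Let $\alpha>0$. The kernel $K\colon(0,\infty)^2\to[0,\infty)$ is measurable and symmetric, and
\begin{align}
K(v,w)&\le K_1(1+v+w)^{\gamma}&&\text{for some }K_1>0,\ \gamma\in[0,1+\alpha],\label{growth}\\
K(v-w,w)&\le K(v,w)&&\text{for }0<w\le \tfrac v2.\label{mono}
\end{align}
\end{assumption}

The strength of the kernel at the critical rate is measured by
\begin{equation*}
\kappa(r):=\sup_{v\ge r,\ 0<w\le v}\frac{K(v,w)}{v^{1+\alpha}},\qquad \kappa:=\lim_{r\to\infty}\kappa(r)\in[0,\infty).
\end{equation*}
In particular, $\kappa=0$ if $\gamma<1+\alpha$. We call a measurable datum $\fin\ge0$ \emph{admissible} if
\[
N:=\int_\R\int_0^\infty \fin\der v\der x<\infty,\qquad M:=\int_\R\int_0^\infty v\fin\der v\der x<\infty .
\]

\begin{defi}[Solutions]\label{defsol}
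Let $\fin$ be admissible and $T\in(0,\infty]$. A measurable function $f\ge0$ is a solution of \eqref{model} on $[0,T)$ if
\begin{itemize}
\item[(i)] $Q^-[f]\in L^1(\R\times(0,R)\times(0,t))$ for all $R<\infty$ and $t<T$;
\item[(ii)] for almost every $(x,v)$ and all $t\in[0,T)$,
\begin{equation}\label{mild}
f(x+v^\alpha t,v,t)=\fin(x,v)+\int_0^tQ[f](x+v^\alpha s,v,s)\der s .
\end{equation}
\end{itemize}
Its mass at time $t$ is $M(t):=\int_\R\int_0^\infty vf(x,v,t)\der v\der x$.
\end{defi}

Condition (i) implies the same integrability for $Q^+[f]$. Given (i), condition (ii) is equivalent, up to a modification of $f$ on a null set, to \eqref{model} in the sense of distributions.

\begin{teo}[Global existence and conservation of mass]\label{main}
For every $\alpha>0$ there is a constant $c_\alpha>0$ such that the following holds for all kernels satisfying Assumption \ref{ass} and all admissible data.
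\begin{itemize}
\item[a)] Equation \eqref{model} has a solution on $[0,\infty)$.
\item[b)] For every solution on an interval $[0,T)$, the mass is non-increasing and right-continuous, and for $0\le s<t<T$
\begin{equation}\label{quant}
\text{either}\quad M(t)=M(s)\quad\text{or}\quad \kappa\,\big(M(s)-M(t)\big)\ge c_\alpha .
\end{equation}
\item[c)] Every solution conserves mass on an initial time interval of positive length. If $\kappa M<c_\alpha$, then every solution conserves mass for all times.
\end{itemize}
\end{teo}

\begin{rmk}
If $\kappa=0$, then part c) places no restriction on the mass. This is the case for the differential sedimentation kernel with any $\alpha>0$, and for the sum kernel with $\gamma<1+\alpha$. If $\kappa>0$, then the mass is a step function of time with at most $\kappa M/c_\alpha$ jumps.
\end{rmk}

\subsubsection*{Large mass, optimality and decaying data}

For some kernels with $\kappa>0$ we can exclude the jumps for every value of the mass. The second kernel below is the critical member of the differential sedimentation family: the relative speed is multiplied by a cross-section of degree one.

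\begin{teo}[Critical kernels and arbitrary mass]\label{large}
Let $K$ satisfy Assumption \ref{ass} and one of the following conditions:
\begin{itemize}
\item[a)] $K(v,w)\le K_2|v-w|\,|v^\alpha-w^\alpha|$ for some $K_2>0$;
\item[b)] $\alpha\le1$ and $K(v,w)=\max\{v,w\}\,|v^\alpha-w^\alpha|$.
\end{itemize}
Then, for every admissible datum, every solution conserves mass for all times.
\end{teo}

The next result shows that \eqref{growth} is the exact limit for a theory that covers all admissible data. It applies, for instance, to $K=(v^{1+\alpha}+w^{1+\alpha})\log\log(3+v+w)$, which satisfies \eqref{mono}.

\begin{teo}[Optimality of the growth condition]\label{sharp}
Let $\alpha>0$ and let $K\ge0$ be measurable and symmetric. Suppose that $K(v,w)/v^{1+\alpha}\to\infty$ as $v\to\infty$, uniformly for $w\in[w_1,w_2]$, where $0<w_1<w_2$. Then there is a smooth admissible datum for which no solution conserves mass on an interval $[0,T]$ with $T>0$.
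\end{teo}

Finally, for the data of \cite{CNV} our solutions continue the one constructed there and keep its decay.

\begin{prop}\label{unique}
Let $K$ satisfy Assumption \ref{ass}, and let $\fin$ satisfy \eqref{decay} with $p>\max\{2\gamma+1,2+\alpha\}$. Suppose that a solution $f$ conserves mass on a bounded interval $[0,T]$. Then there is $C_T>0$ such that, for all $t\in[0,T]$,
\begin{equation}\label{decayT}
f(x,v,t)\le\frac{C_T}{1+|x|^m+v^p}\qquad\text{for almost all }(x,v),
\end{equation}
and any other solution with the same datum agrees with $f$ up to time $T$.
\end{prop}

\begin{rmk}
We have not been able to decide whether a jump can actually occur under Assumption \ref{ass}. In particular, conservation of mass for all times remains open for $K=v^{1+\alpha}+w^{1+\alpha}$ when the mass is large. We also make no claim of uniqueness for general admissible data.
\end{rmk}

The works closest to ours are \cite{CNV} and its sequel by Cristian and Vel\'azquez \cite{CV}. In \cite{CV} the kernel is multiplied by a small parameter $\epsilon$, and mass-conserving solutions are obtained up to times that are exponentially large in $1/\epsilon$. Both papers assume $\alpha<1$, $\gamma<1+\alpha$ and pointwise decay of the data. The case $\alpha>1$ is raised as a question in \cite{CNV}, and global existence is the problem that motivates \cite{CV}. Earlier, Galkin \cite{Galkin} had constructed solutions of a version of \eqref{model} with discrete volumes; as pointed out in \cite{CNV}, they were not shown to conserve mass. For the homogeneous discrete equation, the corresponding statement that all solutions conserve mass when $K(v,w)\le C(v+w)$ is due to Ball and Carr \cite{BC}.

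The proof of Theorem \ref{main} b) does not use the pointwise supersolutions of \cite{CNV,CV}. We bound the production of a truncated, mass-weighted entropy by the number of times that particles overtake each other. This number is in turn controlled by an interaction functional of the type introduced by Bony \cite{Bony} for discrete velocity models on the line; the small-mass theory of those models goes back to Tartar \cite{Tartar}. Bony's functional was combined with the entropy by Cercignani \cite{Cer} for the Boltzmann equation, and the way in which the entropy leads to a mass threshold resembles the Keller--Segel model \cite{JL}. The existence proof follows the weak compactness method of DiPerna and Lions \cite{DL}. The use of \eqref{mono} to obtain uniform integrability is taken from the work of Lauren\c{c}ot and Mischler \cite{LM} on coagulation with diffusion.

Theorem \ref{main} is proved in Section \ref{secmain}, and Theorems \ref{large} and \ref{sharp} in Section \ref{seccrit}. The proof of Proposition \ref{unique} is given in the appendix.

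\section{Proof of the main theorem}\label{secmain}

\subsection{Formal argument and role of the assumptions}

This subsection only motivates the estimates that follow. Two quantities appear throughout the paper:
\begin{equation*}
B(v,w):=K(v,w)f(v)f(w),\qquad c(v,w):=(v^\alpha-w^\alpha)\,vw\,f(v)f(w)\quad (w<v).
\end{equation*}
The first is the rate of collisions. The second is the rate at which mass carried by particles of volume $v$ overtakes mass carried by particles of volume $w$.

Suppose that all particles have volume at least one and that $K\le\kappa\max\{v,w\}^{1+\alpha}$. For a large exponent $\beta$, consider
\[
\mathcal L=\int_\R\int v\log v\,f\der v\der x,\qquad \mathcal H=\int_\R\int vf\log(v^\beta f)\der v\der x .
\]
The derivative of $\mathcal H$ is the integral of $vB(v,w)\log\frac{(v+w)^\beta f(v+w)}{v^\beta f(v)}$. The inequality $\log y\le y-1$ replaces the colliding pair $(v,w)$ by the pair $(v+w,w)$. The new pair has different speeds even when $v=w$, and \eqref{mono} provides a cancellation when $w\ll v$. One arrives at
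\[
\frac{\textup d\mathcal H}{\textup dt}\le C\kappa\int_\R\iint_{w<v}\log\frac vw\;c(v,w)\der v\der w\der x .
\]
Mass located above a given volume $R$ can overtake mass located below $R$ only once. Integrating this observation against $\textup dR/R$ bounds the time integral of the right-hand side by $C\kappa M\mathcal L$. On the other hand, $\mathcal H$ controls $\mathcal L$, because the region where $f<v^{1-\beta}$ carries little mass at large volumes. We expect therefore that $\mathcal L\le C(t)+C\kappa M\mathcal L$, which excludes gelation when $\kappa M$ is small.

For admissible data both $\mathcal L$ and $\mathcal H$ may be infinite, so we will truncate the logarithm. We will also apply the argument to large volumes only. This replaces $M$ by the mass that is actually lost and leads to \eqref{quant}.

\subsection{Balance laws and crossing estimates}\label{subbalance}

{\bf Notation:} We write $\D=\partial_t+v^\alpha\partial_x$ for the derivative along characteristics, $\|\cdot\|_1$ for the norm of $L^1(\R\times(0,\infty))$, and
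\[
\langle F\rangle_t:=\int_0^t\int_\R F\der x\der s .
\]
The symbol $\iint$ denotes integration in $(v,w)\in(0,\infty)^2$, under the restrictions indicated. We set $\bar K_R:=\sup_{v,w\le R}K(v,w)$ and $b_\alpha:=(1-2^{-\alpha})^{-1}$, so that
\begin{equation}\label{transv}
v^{1+\alpha}wf(v)f(w)\le b_\alpha\,c(v,w)\qquad\text{for }w\le\tfrac v2 .
\end{equation}

In order to treat solutions and their approximations together, let $S\in(0,\infty]$. We call $f$ an \emph{$S$-solution} if $f$ and its datum vanish for $v>S$ and Definition \ref{defsol} holds with \eqref{mild} required only for $v<S$. Solutions correspond to $S=\infty$. In this subsection and the next, $f$ is an $S$-solution on $[0,T)$ and $t<T$.

We have $\int_0^RQ^+[f]\der v\le\frac12\int_0^RQ^-[f]\der v$. Integrating \eqref{mild} over $v<R$ and letting $R\uparrow S$, we obtain
\begin{equation}\label{number}
\|f(t)\|_1+\frac12\Big\langle\iint B\Big\rangle_t\le N .
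\end{equation}
Thus $Q^\pm[f]\in L^1(\R\times(0,\infty)\times(0,T))$, and $f$ is continuous in time with values in $L^1$.

By a \emph{weight} we mean a bounded measurable function $\varphi(v)\ge0$ that vanishes outside $(0,R]$ for some finite $R\le S$. For a weight we define
\[
\rho_\varphi=\int v\varphi f\der v,\qquad j_\varphi=\int v^{1+\alpha}\varphi f\der v,\qquad U_\varphi(x,t)=\int_x^\infty\rho_\varphi(y,t)\der y,
\]
and
\begin{equation}\label{weak}
q_\varphi:=\int v\varphi\,Q[f]\der v=\iint v\big(\varphi(v+w)-\varphi(v)\big)B .
\end{equation}
The last identity follows from the symmetry of $B$. In the sense of distributions,
\begin{equation}\label{balance}
\partial_t\rho_\varphi+\partial_xj_\varphi=q_\varphi,\qquad \partial_xU_\varphi=-\rho_\varphi,\qquad \partial_tU_\varphi=j_\varphi+\int_x^\infty q_\varphi\der y .
\end{equation}
The function $U_\varphi$ is continuous and has locally integrable derivatives. It is therefore absolutely continuous along almost every line of a given slope.

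For $\varphi=\ind_{(0,R]}$ we find $q_\varphi=-J_R$, where
\[
J_R:=\iint_{v\le R<v+w}vB\ge0
\]
is the flux of mass through the volume $R$. Consequently
\begin{equation}\label{mu}
\mu_R(t):=M-\int_\R\int_0^Rvf(t)\der v\der x=\mu_R(0)+\langle J_R\rangle_t .
\end{equation}
We put $J_0=0$ and $\mu_0=M$. The quantity $\mu_R(t)$ is non-negative, continuous and non-decreasing in $t$, and non-increasing in $R$. It bounds the mass in $\{v>R\}$ at all times $s\le t$. If $S=\infty$, then
\[
\mu_\infty(t):=\lim_{R\to\infty}\mu_R(t)=M-M(t).
\]
So far we have used neither \eqref{growth} nor \eqref{mono}.

\begin{lem}[Interaction functional]\label{bony}
Let $\varphi,\psi$ be weights with $\varphi(v)\psi(w)\ge\varphi(w)\psi(v)$ for $w<v$, and let
\[
\Delta:=j_\varphi\rho_\psi-\rho_\varphi j_\psi=\iint_{w<v}\big(\varphi(v)\psi(w)-\varphi(w)\psi(v)\big)\,c(v,w)\ge0 .
\]
If $\Phi\in C^1([0,\infty))$ is non-negative and non-decreasing, then
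\[
\big\langle\Phi'(U_\psi)\Delta\big\rangle_t\le\int_\R\Phi(U_\psi)\rho_\varphi\Big|_{t=0}\der x+\Big\langle\Phi(U_\psi)q_\varphi+\Phi'(U_\psi)\rho_\varphi\int_x^\infty q_\psi\der y\Big\rangle_t .
\]
\end{lem}

\begin{proof}
Convolve $f$ and $Q[f]$ in $x$ with a non-negative mollifier. The linear relations \eqref{balance} are preserved, and for the mollified quantities an integration by parts gives
\[
\frac{\textup d}{\textup dt}\int_\R\Phi(U_\psi)\rho_\varphi\der x=\int_\R\Big(-\Phi'(U_\psi)\Delta+\Phi(U_\psi)q_\varphi+\Phi'(U_\psi)\rho_\varphi\int_x^\infty q_\psi\der y\Big)\der x .
\]
Here $\Delta$ is computed from the mollified $f$ and is still non-negative. We integrate in time, drop the non-negative term at time $t$, and remove the mollification. Then $U_\psi$ converges boundedly and pointwise. The densities $\rho,j,q$ converge in $L^1$, hence almost everywhere along a subsequence. Moreover, $\rho_\varphi$ converges in $L^1_x$ at each time and stays bounded in $L^\infty_tL^1_x$, while $\int_x^\infty q_\psi\der y$ converges in $L^1_tL^\infty_x$. The right-hand side of the asserted inequality therefore converges, and Fatou's lemma applies on the left.
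\end{proof}

The first part of the next corollary counts crossings. The second says that the direct absorption of small particles by particles larger than $R$ can supply only a fixed fraction, less than one, of the mass above $R$. We denote this absorption rate by
\[
d_{r,R}:=\iint_{w\le r,\ v>R}wB\le J_R\qquad(r\le R).
\]

\begin{cor}
If $0\le r<R<S$, then
\begin{equation}\label{cross}
\Big\langle\iint_{r<w\le R<v}c\Big\rangle_t\le2\mu_r(t)^2 .
\end{equation}
If in addition $R\ge\max\{1,2r\}$, then
\begin{equation}\label{sweep}
\langle d_{r,R}\rangle_t\le(1-\sigma)\mu_R(t),\qquad \sigma:=\big(1+e^{2b_\alpha\kappa(1)M}\big)^{-1}.
\end{equation}
\end{cor}

\begin{proof}
In both cases we take $\varphi=\ind_{(R,R']}$, use $q_\varphi=J_R-J_{R'}\le J_R$, and let $R'\uparrow S$.

For \eqref{cross}, choose $\psi=\ind_{(r,R]}$ and $\Phi(U)=U$. Then $U_\psi\le\mu_r(t)$ and $q_\psi\le J_r$. By \eqref{mu}, the right-hand side in Lemma \ref{bony} is at most
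\[
\mu_r(t)\big(\mu_R(0)+\langle J_R\rangle_t\big)+\mu_R(t)\langle J_r\rangle_t\le 2\mu_r(t)^2 .
\]

For \eqref{sweep}, choose $\psi=\ind_{(0,r]}$ and $\Phi(U)=e^{\lambda U}$ with $\lambda=2b_\alpha\kappa(1)$. Then $q_\psi\le0$, and \eqref{transv} gives $\lambda\Delta\ge2d_{r,R}$ in the limit $R'\uparrow S$. Hence
\[
2\langle e^{\lambda U_\psi}d_{r,R}\rangle_t\le e^{\lambda M}\mu_R(0)+\langle e^{\lambda U_\psi}J_R\rangle_t .
\]
We subtract $\langle e^{\lambda U_\psi}d_{r,R}\rangle_t$ and use $J_R\ge d_{r,R}$ and $0\le U_\psi\le M$. This yields $\langle d_{r,R}\rangle_t\le e^{\lambda M}\big(\mu_R(t)-\langle d_{r,R}\rangle_t\big)$, which is \eqref{sweep}.
\end{proof}

\subsection{The entropy estimate}

Fix $\beta:=5+\alpha$. For $L\ge1$ we define
\[
H_L(v,y):=\min\big\{L,\log_+(v+v^\beta y)\big\},\qquad h(x,v,t):=H_L\big(v,f(x,v,t)\big).
\]
Notice that $0\le h\le L$, and that $h=L$ for $v\ge e^L$. We also introduce two error terms,
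\begin{equation*}
\delta_L:=\frac1L\int_\R\int_0^\infty v\int_0^{\fin(x,v)}H_L(v,y)\der y\der v\der x,\qquad
I_{r,L}(t):=\frac1L\Big\langle\iint_{v\le r}v\,h(v+w)B\Big\rangle_t .
\end{equation*}
The following inequality is the central step of the paper.

\begin{prop}\label{entropy}
There is a constant $C_\alpha>0$, depending only on $\alpha$, such that for $L\geq 1$ and $1\le r<e^L<S$
\begin{equation}\label{key}
\mu_{e^L}(t)\le\delta_L+I_{r,L}(t)+C_\alpha\,\kappa(r)\Big(\mu_r(t)^2+\frac{M^2}L+\frac{Nt}r\Big).
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: (Entropy balance)} Let
\[
\Gamma(v,y):=v\int_0^y\Big(1-\frac{H_L(v,y')}{L}\Big)\der y' .
\]
This function is $C^1$ and uniformly Lipschitz in $y$, and $0\le\Gamma(v,y)\le vy\ind_{\{v\le e^L\}}$. Along almost every characteristic, $\D\Gamma(v,f)=v(1-h/L)Q[f]$. We integrate and apply \eqref{weak}, at fixed $(x,t)$, with the weight $1-h/L$. Since $M-\|\Gamma(v,\fin)\|_1=\delta_L$, we obtain
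\[
\mu_{e^L}(t)\le M-\|\Gamma(v,f(t))\|_1=\delta_L+\frac1L\Big\langle\iint v\big(h(v+w)-h(v)\big)B\Big\rangle_t .
\]
The integrand vanishes for $v\ge e^L$, so the integral converges absolutely. The region $v\le r$ contributes at most $I_{r,L}(t)$. Thus
\begin{equation}\label{split}
\mu_{e^L}(t)\le\delta_L+I_{r,L}(t)+\frac1L\langle E_1+E_2\rangle_t,
\end{equation}
where $E_1$ and $E_2$ are the integrals of $v(h(v+w)-h(v))B$ over $\{v>r,\ w\le v\}$ and $\{r<v<w\}$, respectively. We estimate them at a fixed point $(x,t)$ where $\nu:=\int f\der v$ is finite, in terms of
\[
X:=\iint_{w\le r<v}c(v,w),\qquad Y:=\iint_{r<w<v}\log_+\frac{\min\{v,e^L\}}w\;c(v,w).
\]

{\bf Step 2: (Pointwise inequalities)} For $v>r$ set $z(v):=e^{h(v)}=\min\{e^L,v+v^\beta f(v)\}$. Then
\begin{equation}\label{p1}
v^{-\beta}z(v)\le f(v)\ind_{\{v\le e^L\}}+v^{1-\beta}.
\end{equation}
We claim that, for $V>v>r$ and any $\Lambda\ge1$,
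\begin{align}
f(v)\big(h(V)-h(v)\big)&\le v^{-\beta}\big(z(V)-z(v)\big)+Lv^{1-\beta},\label{p2}\\
f(v)\big(h(V)-h(v)\big)&\le f(v)\min\Big\{\log\Lambda,\ \log_+\frac{e^L}v\Big\}+\frac{v^{-\beta}z(V)}\Lambda .\label{p3}
\end{align}
Either $z(v)=v+v^\beta f(v)$, or $z(v)$ is smaller and $h(V)-h(v)=h(V)-L\le0$. In both cases
\[
\big(v+v^\beta f(v)\big)\big(h(V)-h(v)\big)\le z(v)\log\frac{z(V)}{z(v)}\le z(V)-z(v),
\]
and \eqref{p2} follows because $h(v)-h(V)\le L$.

Inequality \eqref{p3} is trivial if $h(v)=L$. Otherwise $f(v)\le v^{-\beta}z(v)$, and it follows from the two bounds
\[
h(V)-h(v)\le\log\Lambda+\frac{z(V)}{\Lambda z(v)},\qquad h(V)-h(v)\le L-\log v .
\]

{\bf Step 3: (Collisions with a smaller particle)} We use \eqref{p2} with $V=v+w$. Since $K(v,w)\le\kappa(r)v^{1+\alpha}$ in the region defining $E_1$, and $\int_r^\infty v^{3+\alpha-\beta}\der v=1/r$, we find
\[
E_1\le\iint_{v>r,\ w\le v}v^{1-\beta}K(v,w)f(w)\big(z(v+w)-z(v)\big)+\frac{L\kappa(r)\nu}r .
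\]
The terms containing $z(v+w)$ and $z(v)$ are separately integrable, because $z\le e^L$. In the first we rename $v+w$ as $v$. The new domain is contained in $\{v>r,\ w\le v/2\}$, where \eqref{mono} applies. In the second we keep only the part with $w\le v/2$. The double integral is therefore at most
\[
\iint_{v>r,\ w\le v/2}\big((v-w)^{1-\beta}-v^{1-\beta}\big)K(v,w)f(w)z(v).
\]
By convexity, $(1-s)^{1-\beta}-1\le2^\beta s$ for $s\in[0,\frac12]$. Together with \eqref{p1} and \eqref{transv}, this bounds the last expression by
\[
2^\beta\kappa(r)\iint_{v>r,\ w\le v/2}v^{1+\alpha}wf(w)\,v^{-\beta}z(v)
\le2^\beta\kappa(r)\Big(b_\alpha\iint_{r<v\le e^L,\ w\le v/2}c+\frac\nu r\Big).
\]
The pairs with $w\le r$ are counted in $X$. Those with $w>r$ are counted in $Y$ with a factor of at least $\log2$. Hence
\begin{equation}\label{E1}
E_1\le 2^\beta b_\alpha\kappa(r)\Big(X+\frac Y{\log2}\Big)+\frac{(2^\beta+L)\kappa(r)\nu}r .
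\end{equation}

{\bf Step 4: (Collisions with a larger particle)} Now $r<v<w$, so that $K(v,w)\le\kappa(r)w^{1+\alpha}$. We use \eqref{p3} with
\[
V=v+w,\qquad\Lambda=\max\Big\{1,\frac V{3v}\Big\}^{\beta+1}.
\]
We have $\log\Lambda=0$ for $w\le2v$, and $\log\Lambda\le(\beta+1)\log(w/v)$ for $w>2v$. By \eqref{transv}, with the roles of $v$ and $w$ exchanged, the first term in \eqref{p3} contributes at most $(\beta+1)b_\alpha\kappa(r)Y$ to $E_2$.

For the second term, \eqref{p1} gives
\[
\frac{v^{-\beta}z(V)}\Lambda\le3^{\beta+1}\frac vV\Big(f(V)\ind_{\{V\le e^L\}}+V^{1-\beta}\Big).
\]
Its contribution is thus at most
\begin{equation}\label{second}
3^{\beta+1}\kappa(r)\iint_{r<v<w}\frac{v^2w^{1+\alpha}}Vf(w)\Big(f(V)\ind_{\{V\le e^L\}}+V^{1-\beta}\Big).
\end{equation}
From $\log(V/w)\ge v/V$ and $V^\alpha-w^\alpha\ge\alpha w^\alpha\log(V/w)$ we deduce that
\[
\frac{v^2w^{1+\alpha}}Vf(w)f(V)\le\frac1\alpha\log\frac Vw\;c(V,w).
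\]
After the change of variables $(v,w)\mapsto(V,w)$, the first part of the integral in \eqref{second} is at most $Y/\alpha$. The second part is at most $\nu/r$, since $w^{1+\alpha}\int_0^wv^2V^{-\beta}\der v\le w^{4+\alpha-\beta}\le1/r$. Altogether,
\begin{equation}\label{E2}
E_2\le\kappa(r)\Big((\beta+1)b_\alpha Y+\frac{3^{\beta+1}}\alpha Y+\frac{3^{\beta+1}\nu}r\Big).
\end{equation}

{\bf Step 5: (Conclusion)} By \eqref{number} and \eqref{cross}, we have $\langle\nu\rangle_t\le Nt$ and $\langle X\rangle_t\le2M^2$. By Fubini's theorem and \eqref{cross},
\[
\langle Y\rangle_t=\int_r^{e^L}\Big\langle\iint_{r<w\le R<v}c\Big\rangle_t\frac{\textup dR}R\le2L\mu_r(t)^2 .
\]
Inserting \eqref{E1} and \eqref{E2} into \eqref{split}, we obtain \eqref{key}.
\end{proof}

\subsection{Construction of an approximating sequence}

We begin with a comparison principle, which will also be used in Section \ref{seccrit} and in the appendix.

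\begin{lem}\label{comp}
Let $f$ be an $S$-solution. Let $G\ge0$ be measurable and absolutely continuous along almost every characteristic, and suppose that
\begin{equation}\label{super}
\D G+a[f]G\ge\int_0^{v/2}K(v-w,w)G(v-w)f(w)\der w .
\end{equation}
Then $g:=(f-G)_+$ satisfies
\begin{gather}
\D g+a[f]g\le\int_0^{v/2}K(v-w,w)g(v-w)f(w)\der w,\label{sub}\\
\|g(t)\|_1+\Big\langle\iint_{v<w}K(v,w)g(v)f(w)\Big\rangle_t\le\|g(0)\|_1 .\label{contr}
\end{gather}
Condition \eqref{super} holds whenever
\begin{equation}\label{super2}
\D G\ge\int_0^{v/2}K(v,w)\big(G(v-w)-G(v)\big)f(w)\der w,
\end{equation}
and in particular for constant $G$.
\end{lem}

\begin{proof}
Almost everywhere, $\D g=\ind_{\{f>G\}}(\D f-\D G)$. Since $f-G\le g$, the equation for $f$ and \eqref{super} give \eqref{sub}. The two collision terms in \eqref{sub} are integrable by \eqref{number}, because $g\le f$. The integral in $v$ of the right-hand side equals $\iint_{w<v}K(v,w)g(v)f(w)$, and \eqref{contr} follows. Finally, \eqref{super2} implies \eqref{super} by \eqref{mono}.
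\end{proof}

Let $\fin$ be admissible. For each $n\in\mathbb N$ there is an $n$-solution $f_n$ on $[0,\infty)$ with datum $\min\{\fin,n\}\ind_{\{v\le n\}}$. To see this, note that $K$ is bounded on $(0,n)^2$, so $Q^\pm$ are locally Lipschitz on $(L^1\cap L^\infty)(\R\times(0,n))$. Picard iteration solves \eqref{mild} on $v<n$ for a short time, with $Q^+$ replaced by its positive part. The solution satisfies $\D f_n+a[f_n]f_n\ge0$ with bounded $a[f_n]$. It is thus non-negative, and the replacement has no effect. Lemma \ref{comp} and \eqref{number} give $f_n\le n$ and $\|f_n(t)\|_1\le N$, so the solution is global.

We write $B_n$, $\mu^n_R$, $I^n_{r,L}$ for the quantities associated with $f_n$. The truncated data lie below $\fin$. Hence \eqref{number}, \eqref{sweep} and \eqref{key} hold for $f_n$ with the constants $N,M,\sigma,\delta_L$ of $\fin$, and $\mu^n_R(0)\le\mu_R(0)$.

\begin{lem}[Uniform integrability]\label{ui}
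Let $\varepsilon(A):=\|(\fin-A)_+\|_1$, which tends to zero as $A\to\infty$. For all $A,R,t>0$,
\begin{gather}
\|(f_n(t)-A)_+\|_1+\Big\langle\iint_{v<w}K(v,w)(f_n(v)-A)_+f_n(w)\Big\rangle_t\le\varepsilon(A),\label{ui1}\\
\Big\langle\iint_{v,w\le R}B_n\Big\rangle_t\le2\varepsilon(A)+2\bar K_RARNt .\label{ui2}
\end{gather}
Moreover, for measurable sets $E\subset\{(x,v,w,t):v,w\le R,\ t\le1\}$ we have $\sup_n\int_EB_n\to0$ as $|E|\to0$.
\end{lem}

\begin{proof}
Estimate \eqref{ui1} is \eqref{contr} with $G=A$. For $v<w\le R$,
\[
B_n(v,w)\le K(v,w)(f_n(v)-A)_+f_n(w)+\bar K_RAf_n(w).
\]
This and the symmetry of $B_n$ give \eqref{ui2}. Using in addition $f_n(w)\le(f_n(w)-A')_++A'$, we obtain
\[
\int_EB_n\le2\varepsilon(A)+2\bar K_RA\big(R\varepsilon(A')+A'|E|\big).
\]
The last assertion follows by choosing $A$ large, then $A'$ large, and then $|E|$ small.
\end{proof}

At the critical growth, mass escaping to $v=\infty$ along the sequence could leave an additional loss term in the limit equation. We now exclude this for short times.

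\begin{prop}[Tightness]\label{tight}
There is $T\in(0,1]$ such that
\[
\bar\mu(T):=\lim_{R\to\infty}\limsup_{n\to\infty}\mu^n_R(T)=0 .
\]
\end{prop}

\begin{proof}
Let $T\le1$, $r\ge1$ and $R\ge2r$. We split $I^n_{r,L}(T)$ at $w=R$. Since $h\le L$, the part with $w>R$ is at most $(1-\sigma)\mu_R^n(T)$, by \eqref{sweep}.

The part with $w\le R$ tends to zero as $L\to\infty$, uniformly in $n$. Indeed, the set where $v,w\le R$, $t\le 1$ and $f_n(x,v+w,t)>A$ has measure at most $RN/A$. By Lemma \ref{ui}, its contribution is small for large $A$, uniformly in $n$ and $L$. Outside this set $h(v+w)\le\log(2R+(2R)^\beta A)$, so by \eqref{number} the remaining contribution is $O(1/L)$ for fixed $A$.

In \eqref{key} we now let $n$, $L$, $R$ and $r$ tend to infinity, in this order. We obtain
\begin{equation}\label{dich}
\sigma\bar\mu(T)\le C_\alpha\kappa\,\bar\mu(T)^2 .
\end{equation}

On the other hand, $J_R\le d_{R,2R}+R\iint_{v,w\le2R}B$. For $R\ge1$ and $n>2R$, the estimates \eqref{mu}, \eqref{sweep} and \eqref{ui2} therefore give
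\[
\sigma\mu_R^n(T)\le\mu_R(0)+2R\varepsilon(A)+4\bar K_{2R}AR^2NT .
\]
Choosing $R$ large, then $A$ large and then $T$ small, we see that $\bar\mu(T)\to0$ as $T\to0$. Once $C_\alpha\kappa\bar\mu(T)<\sigma$, inequality \eqref{dich} forces $\bar\mu(T)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We will use velocity averaging in the following form.

\begin{lem}[\cite{GLPS,DL}]\label{avg}
Let $g_n(x,\xi,t)$ be defined on $\R\times(0,\infty)\times(0,T)$. Suppose that $(g_n)$ and $(\partial_tg_n+\xi\partial_xg_n)$ are weakly relatively compact in $L^1$ of every compact subset. Then, for each $\psi\in C_c((0,\infty))$, the sequence $\int g_n\psi(\xi)\der\xi$ is relatively compact in $L^1_{\textup{loc}}(\R\times(0,T))$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: (Parts b) and c))} Let $f$ be any solution. The function $M(t)$ is the supremum over $R$ of the continuous non-increasing functions $M-\mu_R(t)$. It is thus non-increasing and lower semicontinuous, and so it is right-continuous.

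We have $0\le H_L/L\le1$ and $H_L/L\to0$ pointwise as $L\to\infty$. By dominated convergence and \eqref{number}, $\delta_L\to0$ and $I_{r,L}(t)\to0$. Letting first $L\to\infty$ and then $r\to\infty$ in \eqref{key}, we find
\[
\mu_\infty(t)\le C_\alpha\kappa\,\mu_\infty(t)^2 .
\]
This is \eqref{quant} for $s=0$, with $c_\alpha=1/C_\alpha$. For general $s$ we apply it to the solution $f(\cdot,\cdot,s+\cdot)$, whose datum is admissible. Part c) follows from \eqref{quant} and the right-continuity at $t=0$.

{\bf Step 2: (Compactness)} Let $T$ be as in Proposition \ref{tight}. In this step and the next we work on the time interval $(0,T)$, and weak convergence means weak convergence in $L^1$ of every bounded set. By Lemma \ref{ui} and the Dunford--Pettis theorem, along a subsequence,
\[
f_n\rightharpoonup f,\qquad B_n\rightharpoonup\bar B,\qquad \min\{f_n,A\}\rightharpoonup f^A\quad\text{for all }A\in\mathbb N .
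\]
The limits $f$ and $\bar B$ are integrable by \eqref{number}, and $f^A\uparrow f$ almost everywhere by \eqref{ui1}. For $1\le r\le R<n$ we have
\begin{equation}\label{tail}
\Big\langle\iint_{1/r\le v\le r,\ w>R}B_n\Big\rangle_T\le r\mu_R^n(T),
\end{equation}
and the right-hand side vanishes as first $n\to\infty$ and then $R\to\infty$.

By Lemma \ref{ui} and \eqref{tail}, the sequences $Q^\pm[f_n]$ are uniformly integrable on compact subsets of $\R\times(0,\infty)\times(0,T)$. We can thus apply Lemma \ref{avg} with $\xi=v^\alpha$. It yields
\begin{equation}\label{strong}
\int\psi(w)f_n\der w\to\int\psi(w)f\der w\quad\text{in }L^1_{\textup{loc}}(\R\times(0,T)),\qquad\psi\in C_c((0,\infty)).
\end{equation}

{\bf Step 3: (The limit equation)} For fixed $A$, the sequence $\min\{f_n(v),A\}f_n(w)$ is weakly relatively compact. Testing it with products $\zeta(x,v,t)\psi(w)$ and using \eqref{strong}, we identify its limit as $f^A(v)f(w)$. Since $K$ is bounded on bounded sets, \eqref{ui1} gives
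\[
\Big\langle\iint_{v<w}\big|\bar B-K(v,w)f^A(v)f(w)\big|\Big\rangle_T\le\varepsilon(A).
\]
By monotone convergence and symmetry, $\bar B=K(v,w)f(v)f(w)$. In particular, $Q^\pm[f]$ are integrable.

Let $\zeta\in C_c^\infty(\R\times(0,\infty)\times[0,T))$. Then
\[
\Big\langle\int\zeta\,Q[f_n]\der v\Big\rangle_T=\Big\langle\iint\big(\tfrac12\zeta(v+w)-\zeta(v)\big)B_n\Big\rangle_T .
\]
By the weak convergence of $B_n$ and \eqref{tail}, this converges to the same expression for $f$. Hence $f$ is a distributional solution of the transport equation with datum $\fin$ and integrable source $Q[f]$. After a modification on a null set it is given by \eqref{mild}, and so it is a solution on $[0,T)$.

{\bf Step 4: (Continuation)} Order the solutions with datum $\fin$ by extension. By Zorn's lemma there is a maximal one, defined on some interval $[0,T)$. Suppose that $T<\infty$. By \eqref{number}, $Q[f]$ is integrable up to time $T$, so \eqref{mild} defines $f(T)$. This function is admissible by Fatou's lemma. Steps 2 and 3, applied to the datum $f(T)$, extend the solution, which is a contradiction. This proves part a).
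\end{proof}

\section{Further results on the critical growth}\label{seccrit}

\subsection{Proof of Theorem \ref{large}}

The next lemma shows that, whatever the total mass, a loss of mass requires collisions between particles of nearly equal volume. For $R>0$ we write
\[
\ell(v):=\frac v{v+R},\qquad\omega_R(v,w):=\frac{2Rvw}{(v+R)(w+R)} .
\]

\begin{lem}\label{neardiag}
Suppose that $K(v,w)\le K_2(v-w)(v^\alpha-w^\alpha)+\tilde K(v,w)$ for $w<v$, where $\tilde K\ge0$. Then every solution satisfies
\[
\mu_\infty(t)\le2e^{4K_2M}\liminf_{R\to\infty}\langle Z_R\rangle_t,\qquad Z_R:=\iint_{w<v}\omega_R\tilde K f(v)f(w).
\]
\end{lem}

\begin{proof}
We apply Lemma \ref{bony} with $\psi=\ind_{(0,R']}$, $\varphi=\ell\psi$, $\Phi(U)=e^{\lambda U}$ and $\lambda=4K_2$. Then $q_\psi\le0$, and
\[
q_\varphi\le\Sigma_{R'}:=\iint_{v,w\le R'}v\big(\ell(v+w)-\ell(v)\big)B .
\]
A direct computation gives, for $w<v$,
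\begin{gather*}
v\big(\ell(v+w)-\ell(v)\big)+w\big(\ell(v+w)-\ell(w)\big)\le\omega_R(v,w),\\
(v-w)\,\omega_R(v,w)=2vw\big(\ell(v)-\ell(w)\big).
\end{gather*}
Hence $\Sigma_{R'}\le2K_2\Delta+Z_R$, that is, $\lambda\Delta\ge2\Sigma_{R'}-2Z_R$. Since $\Sigma_{R'}$ is integrable, Lemma \ref{bony} yields
\[
\langle\Sigma_{R'}\rangle_t\le\langle e^{\lambda U_\psi}\Sigma_{R'}\rangle_t\le e^{\lambda M}\big(\|v\ell\fin\|_1+2\langle Z_R\rangle_t\big).
\]
As $R'\to\infty$, the function $\Sigma_{R'}$ increases to $\int_0^\infty\ell'(y)J_y\der y$. By \eqref{mu} and $\int_0^\infty\ell'(y)\der y=1$, the left-hand side therefore tends to
\[
\int_0^\infty\ell'(y)\big(\mu_y(t)-\mu_y(0)\big)\der y\ge\mu_\infty(t)-\|v\ell\fin\|_1 .
\]
It remains to note that $\|v\ell\fin\|_1\to0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Case a) is Lemma \ref{neardiag} with $\tilde K=0$. In case b) the lemma applies with $K_2=2$ and $\tilde K=K\ind_{\{v/2<w<v\}}$. Suppose that a solution loses mass. By Theorem \ref{main} b) there is a time $T_*>0$ such that $M(t)=M$ for $t<T_*$ and $M(T_*)<M$. We reach a contradiction by showing that $\langle Z_R\rangle_{T_*}\to0$.

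{\bf Step 1: (A scale-invariant supersolution)} Let $U(x,t):=\int_x^\infty\int_0^\infty wf(y,w,t)\der w\der y$. We integrate the last identity in \eqref{balance} in time, with $\varphi=\ind_{(0,R']}$. This gives $\int_0^tj_\varphi(x,s)\der s\le2M$, so that $\int w^{1+\alpha}f\der w$ is locally integrable in $(x,t)$.

For $t<T_*$ we have $\langle J_{R'}\rangle_t\le\mu_{R'}(t)\to0$ as $R'\to\infty$, and $U_\varphi\to U$ uniformly on $\R\times[0,t]$. Passing to the limit in \eqref{balance}, we see that on $[0,T_*)$ the function $U$ is locally absolutely continuous along almost every characteristic, with $\D U=\int_0^\infty(w^\alpha-v^\alpha)wf(w)\der w$. For the kernel in b), the contributions of $w>v$ to $a[f]$ and to $\D U$ coincide. Therefore
\begin{equation}\label{exact}
a[f]-\D U=\int_0^v\frac{v+w}v\,K(v,w)f(w)\der w .
\end{equation}

We claim that $G:=Av^{-2-\alpha}e^{-U}$ satisfies \eqref{super} for every $A>0$. By \eqref{exact} and homogeneity, it suffices to show that
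\[
K(1-s,s)(1-s)^{-2-\alpha}\le(1+s)K(1,s)\qquad\text{for }0<s\le\tfrac12 .
\]
This reads $1-s^\alpha(1-s)^{-\alpha}\le(1-s^2)(1-s^\alpha)$, or equivalently
\[
s^2(s^{-\alpha}-1)\le(1-s)^{-\alpha}-1 .
\]
Since $\alpha\le1$, the left-hand side is at most $\alpha s^2(s^{-1}-1)\le\alpha s$. The right-hand side is at least $\alpha s$, and the claim follows.

{\bf Step 2: (The part of $f$ above $G$)} Let $g=(f-G)_+$ and $\theta(v):=v(1-\ell(v))\le R$. By \eqref{sub} and \eqref{exact},
\[
\D(e^U\theta g)\le e^U\theta\Big(\int_0^{v/2}K(v-w,w)g(v-w)f(w)\der w-g\int_0^v\frac{v+w}vK(v,w)f(w)\der w\Big).
\]
Both terms on the right are integrable by \eqref{number}. We integrate and use the identity
\[
\frac{v+w}v\,\theta(v)-\theta(v+w)=(v+w)\big(\ell(v+w)-\ell(v)\big).
\]
Letting $t\uparrow T_*$, we obtain
\begin{equation}\label{bad}
\Big\langle\iint_{w<v}(v+w)\big(\ell(v+w)-\ell(v)\big)K(v,w)g(v)f(w)\Big\rangle_{T_*}\le\eta_A ,
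\end{equation}
where $\eta_A:=e^M\|v(\fin-Ae^{-M}v^{-2-\alpha})_+\|_1$. This constant is independent of $R$ and tends to zero as $A\to\infty$.

{\bf Step 3: (Conclusion)} For $v/2<w<v$ we have
\[
(v+w)\big(\ell(v+w)-\ell(v)\big)=\frac{Rw}{v+R}\,\ell(v+w)\ge\frac{Rw}{v+R}\,\ell(w)\ge\frac14\,\omega_R(v,w)
\]
and $K(v,w)G(v)\le A/v$. We insert $f(v)\le g(v)+G(v)$ into $Z_R$ and use \eqref{bad}. This gives
\[
\langle Z_R\rangle_{T_*}\le4\eta_A+2A\Big\langle\int_0^\infty\frac{Rw}{(w+R)^2}\,wf(w)\der w\Big\rangle_{T_*}.
\]
The last term tends to zero as $R\to\infty$, by dominated convergence. Letting then $A\to\infty$ concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

The idea is to place very large particles behind a layer of small ones. If mass were conserved, the large particles would cross the layer and absorb it in an arbitrarily short time.

\begin{proof}[Proof of Theorem \ref{sharp}]
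Choose $R_1>w_2$ and $R_{i+1}\ge R_i+1$ such that $K(v,w)\ge4^iv^{1+\alpha}$ for $v\ge R_i$ and $w\in[w_1,w_2]$. Let $\fin=\sum_{i\ge0}\phi_i$, where the $\phi_i\geq 0$ are smooth and compactly supported. We require that $\phi_0>0$ on $[0,1]\times[w_1,w_2]$ and that, for $i\ge1$, the function $\phi_i$ has mass $2^{-i}$ and support in $(-1,0)\times(R_i,R_i+1)$. This datum is smooth and admissible. Suppose that a solution $f$ conserves mass on $[0,T]$.

Fix $w\in[w_1,w_2]$, a set $E\subset(0,1)$ of positive measure, and $i$ so large that $t_i:=3/(R_i^\alpha-w_2^\alpha)\le T$. Define
\[
\zeta_1(y)=\min\{1,(y+2)_+\},\qquad\zeta_2(y)=\frac{|E\cap(y,\infty)|}{|E|}.
\]
The Lipschitz function $\zeta(x,t)=\zeta_1(x-R_i^\alpha t)\,\zeta_2(x-w^\alpha t)$ equals one on $[-1,0]$ at $t=0$, and vanishes identically at $t=t_i$. We test the first equation in \eqref{balance}, for $\varphi=\ind_{(R_i,R']}$, with $\zeta$. Since $q_\varphi\ge-J_{R'}$, we get
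\[
0\ge2^{-i}+\big\langle\zeta_1'\zeta_2\,(j_\varphi-R_i^\alpha\rho_\varphi)+\zeta_1\zeta_2'\,(j_\varphi-w^\alpha\rho_\varphi)\big\rangle_{t_i}-\mu_{R'}(T).
\]
The term containing $\zeta_1'$ is non-negative. The term containing $\zeta_2'$ is at least $-|\zeta_2'|j_\varphi$, and $j_\varphi\le4^{-i}a[f](w)$. By conservation of mass, $\mu_{R'}(T)\to0$ as $R'\to\infty$. Therefore
\[
\frac1{|E|}\int_E\int_0^{t_i}a[f](y+w^\alpha s,w,s)\der s\der y\ge2^i .
\]
The set $E$ is arbitrary and $t_i\to0$. Hence, for almost every $(y,w)\in(0,1)\times[w_1,w_2]$, the function $a[f]$ is not integrable near $s=0$ along the characteristic issuing from $(y,w)$. But along almost every such characteristic, $f$ is continuous and positive at $s=0$, and $a[f]f$ is integrable. This is a contradiction.
\end{proof}

\appendix
\section{Decay estimates and uniqueness}

\begin{proof}[Proof of Proposition \ref{unique}]
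Write $P=1+|x|^m+v^p$. Since $p>2+\alpha$, we have $m>1$ and the datum is admissible. Lemma \ref{comp} with constant $G$ gives $f\le C_0$.

{\bf Step 1: (Decay)} Let $\psi_v(w):=(1-w/v)_+$ and $W(x,v,t):=U_{\psi_v}(x,t)\in[0,M]$. The weight $\psi_v$ is non-increasing, so $q_{\psi_v}\le0$. Thus \eqref{balance} gives
\[
-\D W\ge\int_0^v(v^\alpha-w^\alpha)\psi_v(w)wf(w)\der w\ge\frac{v^\alpha}{2b_\alpha}\int_0^{v/2}wf(w)\der w .
\]
Moreover, for $t\le T$,
\[
0\le v\partial_vW\le\int_\R\int_0^v\frac wv\,wf\der w\der y\le Mv^{-1/2}+\mu_{\sqrt v}(T).
\]
The right-hand side tends to zero as $v\to\infty$, because mass is conserved on $[0,T]$. Set $\lambda=2^{p+3}b_\alpha\kappa(1)$, and choose $R\ge1$ such that $\lambda v\partial_vW\le1$ for $v\ge R/2$. We define
\[
G:=\frac{C_0}P\,e^{\Lambda t+\lambda(M-W)},\qquad\Lambda:=m+2^pe^{\lambda M}\bar K_RC_0R .
\]
By Young's inequality, $v^\alpha|\partial_xP|\le mP$. Therefore
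\[
\frac{\D G}G\ge\Lambda-m+2^{p+2}\kappa(1)v^\alpha\int_0^{v/2}wf(w)\der w .
\]
If $v\ge R$ and $w\le v/2$, then
\[
\frac{G(v-w)}{G(v)}\le\Big(\frac v{v-w}\Big)^{p+1}\le1+2^{p+2}\frac wv,
\]
and \eqref{super2} follows from $K(v,w)\le\kappa(1)v^{1+\alpha}$. If $v<R$, the same quotient is at most $2^pe^{\lambda M}$, and \eqref{super2} follows from $f\le C_0$ and the choice of $\Lambda$. Since $G\ge\fin$ at $t=0$, Lemma \ref{comp} gives $f\le G$. This proves \eqref{decayT}.

{\bf Step 2: (Uniqueness under the bound \eqref{decayT})} Let $f_1,f_2$ be solutions with the same datum that both satisfy \eqref{decayT}. Set $u=f_1-f_2$ and
\[
\chi(v)=(1+v)^{s},\quad s=(\gamma-\alpha)_+\le\min\{1,\gamma\},\qquad b(x)=\int_0^\infty\frac{\chi(v)}{P(x,v)}\der v .
\]
Since $\int_\R P^{-1}\der x\le C(1+v)^{\alpha-p}$ and $p>2+\alpha$, we have $b\in(L^1\cap L^\infty)(\R)$. The assumption on $p$ also ensures that $\int_0^\infty\big((1+v)^\gamma+v^\alpha\big)\chi P^{-1}\der v$ is bounded in $x$. It follows that $\chi Q^\pm[f_i]$ and $v^\alpha b\chi f_i$ are integrable, which justifies the computation below.

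Using the symmetry of $K$, the subadditivity of $\chi$, and \eqref{growth}, we find
\begin{align*}
\int\chi\operatorname{sgn}(u)\big(Q[f_1]-Q[f_2]\big)\der v
&\le\frac12\iint\big(\chi(v+w)-\chi(v)+\chi(w)\big)K\,|u(v)|\,(f_1+f_2)(w)\\
&\le C\iint\big((1+v)^\gamma+(1+w)^\gamma\big)\frac{\chi(w)}{P(x,w)}\,|u(v)|\\
&\le C_*\int\big(1+v^\alpha b(x)\big)\chi|u|\der v .
\end{align*}
Let $\pi(x)=\exp\big(-C_*\int_{-\infty}^xb(y)\der y\big)$. This factor is bounded above and below by positive constants, and $\D\pi=-C_*v^\alpha b\pi$. Hence
\[
\|\pi\chi u(t)\|_1\le C_*\int_0^t\|\pi\chi u(\tau)\|_1\der\tau,
\]
and $u=0$ by Gronwall's lemma.

{\bf Step 3: (Uniqueness among all solutions)} Let $\tilde f$ be any solution with datum $\fin$. The set of times $t_0\le T$ such that $\tilde f=f$ on $[0,t_0]$ contains $0$. By continuity in $L^1$, it is closed in the common interval of definition. If $t_0<T$ belongs to it, then $\tilde f$ conserves mass for a short time after $t_0$, by Theorem \ref{main} c). Steps 1 and 2 then show that $\tilde f=f$ on a larger interval. The two solutions therefore agree up to time $T$.
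\end{proof}

\end{document}
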